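# Congruence modularity is not prime: a counterexample to Taylor's conjecture, and the Jónsson spectra of joins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Taylor's modularity conjecture (1984) asserts that the interpretability join of two varieties is congruence modular only if one of them is. We disprove it. Two algebras, with 4 and 12 elements, generate nonmodular varieties whose join is congruence distributive and 4-permutable. The example has the least possible Day and Jónsson levels: a join of two nonmodular varieties is never 3-modular or 3-distributive. We deduce that the Jónsson spectra of such joins are exactly the Jónsson spectra with first value at least 3. We also prove that 3-permutability is not prime.

## 1. Introduction

For varieties, *modular*, *distributive* and *permutable* refer to congruences. The *join* $\mathcal V\vee\mathcal W$ is defined by the identities of $\mathcal V$ together with those of $\mathcal W$, written in disjoint signatures. It is the join in the lattice of interpretability types [GT]. A property is *prime* if it holds in $\mathcal V\vee\mathcal W$ only when it holds in $\mathcal V$ or in $\mathcal W$.

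Write $\alpha\beta$ for $\alpha\cap\beta$, and $\beta\circ_k\gamma$ for $\beta\circ\gamma\circ\beta\circ\cdots$ with $k$ factors. Lipparini [L] defines the *Jónsson spectrum* of a distributive variety $\mathcal V$ by letting $J_{\mathcal V}(m)$ be the least $k$ such that $\mathcal V$ satisfies
$$\alpha(\beta\circ_{m+1}\gamma)\subseteq\alpha\beta\circ_{k+1}\alpha\gamma .$$
A variety is *$k$-distributive* if $J_{\mathcal V}(1)<k$, and *$k$-modular* if it satisfies $\alpha(\beta\circ\alpha\gamma\circ\beta)\subseteq\alpha\beta\circ_k\alpha\gamma$. The least such values of $k$ are its *Jónsson level* and *Day level*.

Lipparini observes that the spectrum of an interpretability meet is the maximum of the two spectra. For joins, even the qualitative question has been open: can the Day level of a join be finite when both Day levels are infinite?

**Taylor's modularity conjecture** ([GT]; see [O, Conjecture 1.1]). *If $\mathcal V\vee\mathcal W$ is modular, then $\mathcal V$ or $\mathcal W$ is modular.*

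### Previous results

Bentz and Sequeira [BS] proved the conjecture for linear idempotent varieties, and Barto, Opršal and Pinsker [BOP] for linear varieties. Opršal [O] proved it when each of the two varieties is linear or idempotent.

Gyenizse, Maróti and Zádori proved that permutability is prime [GMZ1], which Tschantz had obtained in unpublished work. They showed that $n$-permutability is not prime for $n\ge5$ [GMZ2]. For $n=3$ they showed that adjoining a majority operation cannot make a locally finite, non-3-permutable variety 3-permutable, and left the general case open [GMZ3]. With Bodor, they proved that having a Taylor term is prime, as is satisfying some nontrivial congruence identity [BGMZ1, BGMZ2].

### New results

**Theorem A.** *Taylor's modularity conjecture is false. There are a 4-element idempotent algebra $\mathbf P$ and a 12-element algebra $\mathbf Q$, each with finitely many operations and a nonmodular congruence lattice, such that the join of the varieties they generate is distributive and 4-permutable.*

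The conjecture is nevertheless true, for arbitrary varieties, below level 4.

**Theorem B.** *If $\mathcal V\vee\mathcal W$ is 3-modular, 3-distributive or 3-permutable, or has a cube term, then $\mathcal V$ or $\mathcal W$ is modular.*

In a 4-permutable variety, $\alpha\beta\vee\alpha\gamma=\alpha\beta\circ_4\alpha\gamma$. So the join in Theorem A has Day level 4 and constant Jónsson spectrum 3, and both values are optimal.

**Theorem C.** *A function $f$ is the Jónsson spectrum of a distributive join of two nonmodular varieties if and only if it is the Jónsson spectrum of some distributive variety and $f(1)\ge3$.*

A second construction gives an independent counterexample and settles the case of 3-permutability.

**Theorem D.** *There is a nonmodular variety $\mathcal L$ with the following properties.*

1. *Its join with any variety having a near-unanimity term is 3-permutable.*
2. *Its join with the variety of semilattices is modular.*

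**Corollary E.** *3-permutability is not prime. For $k\ge2$, $k$-modularity is prime if and only if $k=2$.*

Sections 2 and 3 contain the whole proof of Theorem A.

## 2. Preliminaries

We use three classical criteria.

* **Jónsson [J].** A variety is distributive if and only if $(x,z)\in\alpha\beta\vee\alpha\gamma$ in its free algebra on $x,y,z$, where $\alpha=\mathrm{Cg}(x,z)$, $\beta=\mathrm{Cg}(x,y)$ and $\gamma=\mathrm{Cg}(y,z)$.
* **Day [D].** A variety is modular if and only if $(x,z)\in\alpha\beta\vee\mathrm{Cg}(y,y')$ in its free algebra on $x,y,y',z$, where $\alpha=\mathrm{Cg}\{(x,z),(y,y')\}$ and $\beta=\mathrm{Cg}\{(x,y),(y',z)\}$.
* **Hagemann–Mitschke [HM].** A variety is $n$-permutable if and only if it has terms $p_1,\dots,p_{n-1}$ with $p_1(x,z,z)=x$, $p_i(x,x,z)=p_{i+1}(x,z,z)$ and $p_{n-1}(x,x,z)=z$.

Fix a variety, and let $\mathbf F$ be its free algebra on $x,z$. Call a ternary term $t$, not necessarily idempotent, a *link* if the variety satisfies $t(x,y,x)=t(x,x,x)$. Let $\sim$ be the equivalence relation on $F$ generated by the pairs
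$$\bigl(t(x,x,z),\ t(x,z,z)\bigr),\qquad t\text{ a link}.$$

**Lemma 2.1.**

1. *The relation $\sim$ is a congruence of $\mathbf F$.*
2. *If $s\sim s'$, and $e,e'\in F$ satisfy $e(x,x)=e'(x,x)$, then $s(e,e')\sim s'(e,e')$. In particular, $\sim$ is invariant under exchanging $x$ and $z$.*
3. *If $x\sim z$, the variety is distributive.*

*Proof.* (1) Every term in $x,z$ is a link, and applying an operation to links gives a link. So the generating pairs form a reflexive compatible relation.

(2) Put $u=e(x,x)$. If $t$ is a link, then so are
$$t\bigl(e(x,z),e(x,y),e'(x,z)\bigr)\quad\text{and}\quad t\bigl(e(x,z),e'(x,y),e'(x,z)\bigr),$$
since both equal $t(u,u,u)$ when $z=x$. They give $t(e,e,e')\sim t(e,u,e')\sim t(e,e',e')$. This proves the assertion for generating pairs, which suffices.

(3) With the congruences of Jónsson's criterion, every link satisfies
$$t(x,x,z)\mathrel{\alpha\beta}t(x,y,z)\mathrel{\alpha\gamma}t(x,z,z).\qquad\square$$

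## 3. The counterexample

The algebra $\mathbf Q$ contains three corners of a square and satisfies an identity that forbids the fourth. An operation of $\mathbf P$ supplies the fourth corner modulo $\sim$, and this forces $x\sim z$. Opposing a missing point to an operation that supplies it is also the idea behind the poset example in [GMZ2].

### Masks and bits

Let
$$P=\{(X_1\mid x_1)\},\qquad Q=\{(X_1,X_2\mid x_1,x_2):x_1\le x_2\},$$
with all entries in $\{0,1\}$. Thus $|P|=4$ and $|Q|=12$. We call $x_i$ a *bit* and $X_i$ its *mask*. The entries of an element $y$ are written $Y_i,y_i$, and similarly for other letters. Juxtaposition of entries denotes Boolean meet.

On each set define three equivalence relations:

* $\alpha$: the masks agree;
* $\beta$: the bits agree;
* $\gamma$: the masks agree, and so do the bits whose mask is $0$.

Then $\gamma<\alpha$ and $\alpha\beta=0$. Also $\beta\circ\gamma\circ\beta=1$: raise all masks to $1$, change the bits, and then change the masks. So these relations generate a pentagon. On $P$ this is the structure $\mathbb P_0$ of [O].

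An operation preserves $\alpha,\beta,\gamma$ if its defining formulas obey the following rule.

> Output masks depend only on input masks, and output bits only on input bits. The mask of each output bit is at least the mask of every input bit occurring in its formula.

For $\gamma$, note that an output bit with mask $0$ is then computed from input bits with mask $0$.

All operations below obey this rule, and those on $Q$ produce a first bit that is at most the second. **Hence $\mathbf P$ and $\mathbf Q$ have nonmodular congruence lattices.**

### The algebra $\mathbf P$

Its operations are
$$p(x,y,z)=\bigl(X_1\vee(\neg Y_1)Z_1\mid x_1\bigr),\qquad d(x,y,z)=\bigl(X_1\vee Y_1\vee Z_1\mid x_1+y_1+z_1\bigr),$$
with addition modulo 2. They are idempotent and satisfy
$$p(x,y,x)=p(x,y,y)=x,\qquad p(x,x,z)=d(x,z,z),\tag{1}$$
$$d(x,x,z)=d(z,x,x).\tag{2}$$
Therefore $p(x,y,z),\ d(x,y,z),\ p(z,y,x)$ witness 4-permutability.

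### The algebra $\mathbf Q$

Put $C_i=X_i\vee Z_i$. There are three groups of operations.

**First group.** Define
$$\pi_ix=(X_i,X_i\mid x_i,x_i)\quad(i=1,2),\qquad x\sqcap z=(C_1,C_2\mid x_1z_1,x_2z_2),$$
$$h(x,y)=(H,H\mid x_1,x_1),\qquad H=\begin{cases}X_1&\text{if }(X_1,X_2)=(Y_1,Y_2),\\X_1\vee X_2&\text{otherwise.}\end{cases}$$
For $j=1,2$ we have
$$h(v,v)=\pi_1v,\qquad h(v,\pi_jx)=\pi_1v\sqcap\pi_2v,\qquad h(\pi_jx,v)=\pi_jx.\tag{3}$$
In the middle identity, the bits agree because $v_1\le v_2$. The masks agree because $(V_1,V_2)=(X_j,X_j)$ implies $V_1=V_1\vee V_2$.

**Second group.** This group has one copy for each $j\in\{1,2\}$; we usually suppress $j$. Put
$$C=C_j,\qquad D=C_j\vee Y_j,\qquad \ell=x_jz_j,\qquad m=x_j(y_j\vee z_j),\qquad r=x_j,$$
so that $\ell\le m\le r$. Define operations $a,b,c$ of $(x,z)$ and $f_i,g_i$ of $(x,y,z)$ by
$$\begin{array}{lll}
a=(C,C\mid\ell,\ell),&b=(C,C\mid\ell,r),&c=(C,C\mid r,r),\\
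f_1=(C,D\mid\ell,\ell),&f_2=(C,D\mid\ell,m),&f_3=(C,D\mid r,r),\\
g_1=(D,C\mid\ell,\ell),&g_2=(D,C\mid m,r),&g_3=(D,C\mid r,r).
\end{array}$$
Setting $y=x$ gives $D=C$ and $m=r$. Setting $y=z$ gives $D=C$ and $m=\ell$. So we have the identities
$$\begin{array}{c|cc}
&y=x&y=z\\\hline
(f_1,f_2,f_3)&(a,b,c)&(a,a,c)\\
(g_1,g_2,g_3)&(a,c,c)&(a,b,c)
\end{array}\tag{4}$$
Setting $z=x$ gives $C=X_j$ and $\ell=m=r=x_j$. Thus, when $z=x$,
$$f_1=f_2=f_3,\qquad g_1=g_2=g_3,\qquad \pi_1f_1=\pi_2g_1=a=b=c=\pi_jx.\tag{5}$$

**Third group.** Define operations of $(x,y,z)$ by
$$\begin{aligned}
q_0&=(X_1\vee Y_1Z_1,\ X_2\vee Y_2Z_2\mid x_1,\ x_2),\\
q_1&=(C_1\vee Y_1,\ C_2\mid x_1y_1,\ x_2),\\
q_2&=(C_1,\ C_2\vee Y_2\mid x_1z_1,\ x_2z_2\vee y_2).
\end{aligned}$$
Write $a_j,c_j$ for the $j$-th copies of $a(x,z),c(x,z)$. Then
$$\begin{aligned}
q_0(x,y,x)&=q_0(x,x,z)=x,\\
q_0(x,z,z)&=q_1(x,c_1,z),\\
q_1(x,a_1,z)&=q_2(x,c_2,z),\\
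q_2(x,a_2,z)&=x\sqcap z.
\end{aligned}\tag{6}$$
In the last three lines, both sides have masks $(C_1,C_2)$. Their bits are, respectively, $(x_1,x_2)$, $(x_1z_1,x_2)$ and $(x_1z_1,x_2z_2)$.

### Proof of Theorem A

Let $\mathcal P$ and $\mathcal Q$ be the varieties generated by $\mathbf P$ and $\mathbf Q$. It remains to show that $x\sim z$ in $\mathcal P\vee\mathcal Q$.

By (1), $p$ is a link and $d(x,z,z)\sim x$. By (2) and Lemma 2.1(2), $d(x,x,z)\sim z$. Fix $j$. Since $a(x,x)=c(x,x)$, Lemma 2.1(2) gives
$$d(a,c,c)\sim a,\qquad d(a,a,c)\sim c.$$

Put $e=d(a,b,c)$, so that $e(x,x)=\pi_jx$. By (5) and the idempotence of $d$, the terms $\pi_1d(f_1,f_2,f_3)$ and $\pi_2d(g_1,g_2,g_3)$ are links. By (4),
$$\pi_1e\sim\pi_1d(a,a,c)\sim\pi_1c=c,\qquad \pi_2e\sim\pi_2d(a,c,c)\sim\pi_2a=a.$$

By (3), $h(e(x,z),e(x,y))$ is a link. Its value at $y=z$ is $\pi_1e$, and its value at $y=x$ is $\pi_1e\sqcap\pi_2e$. Hence
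$$c\sim\pi_1e\sim\pi_1e\sqcap\pi_2e\sim c\sqcap a=a.$$

Thus $c_j\sim a_j$ for $j=1,2$. Since $q_0$ is a link, (6) yields
$$x\sim q_0(x,z,z)=q_1(x,c_1,z)\sim q_1(x,a_1,z)=q_2(x,c_2,z)\sim q_2(x,a_2,z)=x\sqcap z.$$
Exchanging the variables gives $z\sim z\sqcap x$. Finally,
$$x\sqcap z=z\sqcap x.\tag{7}$$
So $x\sim z$, and $\mathcal P\vee\mathcal Q$ is distributive. $\square$

Only (1) and (2) were used about $\mathbf P$. So the conjecture fails even when one of the two varieties is both linear and idempotent.

## 4. The conjecture holds below level 4

Following [DKS], call place $i$ of an idempotent term $t$ *weak* if the variety satisfies an identity $t(w_1,\dots,w_n)=x$ with all $w_j\in\{x,y\}$ and $w_i=y$. Consider the following condition.

> $(*)$ There are idempotent terms $s,t$ and an identity $s(\bar u)=t(\bar v)$, where $\bar u,\bar v$ have entries in $\{x,y\}$, such that $y$ occupies only weak places of $s$ and $x$ occupies only weak places of $t$.

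Each hypothesis of Theorem B implies $(*)$.

* For 3-modularity, use $m_1(x,y,y,y)=m_2(x,y,y,y)$. The Day terms satisfy $m_1(x,y,y,x)=m_1(x,x,y,y)=x$ and $m_2(x,x,y,y)=y$.
* For 3-distributivity, use $j_1(x,y,y)=j_2(x,y,y)$. The Jónsson terms satisfy $j_1(x,y,x)=j_1(x,x,y)=x$ and $j_2(x,x,y)=y$.
* For 3-permutability, use $p_1(x,x,y)=p_2(x,y,y)$.
* Every place of a cube term is weak, so take both $s$ and $t$ to be that term.

We show that a join of two nonmodular varieties fails $(*)$. As in [O, GMZ1], we do this by constructing one relational structure compatible with both varieties. A derivation of $(*)$ uses finitely many identities, so we may assume that the signatures are countable.

In the next three lemmas, $\mathcal V$ is a nonmodular variety of countable signature.

### Essential places

Let $\mathcal V^{\mathrm{id}}$ be the variety whose operations are the idempotent terms of $\mathcal V$, subject to all identities they satisfy in $\mathcal V$. Apart from simplicity, the next lemma is the modularity test of [DKS].

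**Lemma 4.1.** *There is a nontrivial simple algebra $\mathbf S\in\mathcal V^{\mathrm{id}}$ on which no idempotent term depends on a weak place.*

*Proof.* The variety $\mathcal V^{\mathrm{id}}$ is nonmodular. In its free algebra on $x,y,y',z$, put $\delta=\alpha\beta\vee\mathrm{Cg}(y,y')$ as in Day's criterion. Then $(x,z)\notin\delta$.

Let $\mathbf C$ be the subalgebra generated by $x,z$. For $e=e(x,z)\in C$ put $e'=e(y,y')$. Then $e\mathrel\beta e'$, and idempotence gives $e\mathrel\alpha x$, $e'\mathrel\alpha y$ and $e'\mathrel\delta y$.

Suppose $t(x,\dots,x,y,\dots,y)=x$, after reordering places. For tuples $\bar c,\bar e$ in $C$,
$$t(\bar c,\bar e)\mathrel{\alpha\beta}t(\bar c,\bar e')\mathrel\delta t(\bar c,y,\dots,y).$$
So modulo $\delta$, the value $t(\bar c,\bar e)$ does not depend on $\bar e$.

Factor $\mathbf C$ by a congruence that contains $\delta|_C$ and is maximal subject to omitting $(x,z)$. By idempotence, $(x,z)$ generates the full congruence of $\mathbf C$. Hence the quotient is simple. $\square$

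Fix $\mathbf S$. For an idempotent term $t$, let $E(t)$ be the set of *essential* places, those on which $t^{\mathbf S}$ depends. It is nonempty and contains no weak place.

Let $e$ be an element of a free $\mathcal V$-algebra that is represented by an idempotent term. Define two sets of free generators:

* $\sigma(e)$ consists of those on which the operation induced by $e$ on $S$ depends;
* $\tau(e)$ consists of those that occupy an essential place in some representation $e=t(g_1,\dots,g_n)$, where the generators $g_i$ may repeat.

Both sets are nonempty, and $\sigma(e)$ is finite. For a generator $g$ we have $\sigma(g)=\tau(g)=\{g\}$, because other generators occupy only weak places in a representation of $g$.

**Lemma 4.2.** *For an idempotent term $t$ and elements $e_1,\dots,e_n$ as above,*
$$\sigma(t(\bar e))\subseteq\bigcup_{i\in E(t)}\sigma(e_i),\qquad \tau(t(\bar e))\supseteq\bigcup_{i\in E(t)}\tau(e_i).$$

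*Proof.* The first inclusion is immediate. For the second, suppose $1\in E(t)$ and $g\in\tau(e_1)$. Choose representations $e_i=r_i(\bar g_i)$, with $g$ in an essential place of $r_1$. Changing only that place produces two distinct values $c,c'$ of $r_1^{\mathbf S}$.

Choose $\bar d$ in $S$ so that $t(-,\bar d)$ is nonconstant. Since $\mathbf S$ is simple, the images of $\{c,c'\}$ under unary polynomials connect $S$. Thus some polynomial $f(-,c_1,\dots,c_m)$ satisfies
$$t(f(c,\bar c),\bar d)\ne t(f(c',\bar c),\bar d).$$
Form the following term, with all variables distinct:
$$t\bigl(f(r_1(\bar z_0),\dots,r_1(\bar z_m)),\ r_2(\bar v_2),\dots,r_n(\bar v_n)\bigr).$$
Assign the constant value $c_i$ to $\bar z_i$ for $i\ge1$, and $d_i$ to $\bar v_i$. By idempotence, this shows that the chosen place in $\bar z_0$ is essential.

Now substitute $\bar g_1$ for every $\bar z_i$, and $\bar g_i$ for $\bar v_i$. Since $f$ is idempotent, the result represents $t(\bar e)$, and it has $g$ in that essential place. $\square$

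### Blocks

Fix $k\ge1$ and put $\mathfrak c=2^{\aleph_0}$. A *structure* is a triple $(B,A,R)$, where $B,A$ are nonempty sets of size at most $\mathfrak c$ and $R\subseteq B\times A^k$. Put $R[b]=\{\bar a:(b,\bar a)\in R\}$. A structure is a *block* if it satisfies two conditions.

* **(T)** There is $\top\in A$ such that $R$ is closed under replacing any $A$-entry by $\top$.
* **(I)** For every sequence $(b_n)$ in $B$, some $b\in B$ has $R[b]=\bigcap_nR[b_n]$.

A block is *full* if $R=B\times A^k$. Countable products of blocks are blocks.

An *inflation* of a structure is a structure obtained by pulling back $R$ along surjections onto $B$ and $A$. The *type* of a block is the isomorphism class of the inflation in which each element has $\mathfrak c$ preimages. Inflating a block, and in particular multiplying it by a full block, does not change its type.

A *$\mathcal V$-structure* is a structure in which $B,A$ are algebras of $\mathcal V$ and $R$ is a subuniverse. It is *fibred over* an algebra $\mathbf I$ if there are surjective homomorphisms from $\mathbf B$ and $\mathbf A$ to $\mathbf I$ under which all entries of each tuple of $R$ have the same image. As a structure, it is then the disjoint union of its fibres.

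**Lemma 4.3.** *For each type $X$ there is a $\mathcal V$-structure $M_X$, fibred over $\mathbf F_{\mathcal V}(x,y)$, whose fibres are blocks. Its fibre over $x$ has type $X$, and its fibre over each element of the form $u(y)$ is full.*

*Proof.* Let $(B_0,A_0,R_0)$ be a block of type $X$, with $\top$ as in (T). Let $\mathbf B_1$ and $\mathbf A$ be free on $B_0\sqcup\{y\}$ and $A_0\sqcup\{y\}$. Map both onto $\mathbf F_{\mathcal V}(x,y)$ by fixing $y$ and sending the other generators to $x$.

An element $e$ over $x$ is represented by an idempotent term, and $y$ occupies only weak places in its representations. Hence $y\notin\sigma(e)\cup\tau(e)$. For $a\in A$ over $x$, let $\kappa(a)$ be the unique member of $\tau(a)$ if that set is a singleton, and $\top$ otherwise.

Let $R^x$ consist of the tuples $(b,a_1,\dots,a_k)$ over $x$ such that
$$(g,\kappa(a_1),\dots,\kappa(a_k))\in R_0\quad\text{for all }g\in\sigma(b).$$
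Let $R^y$ consist of all tuples whose entries lie over a common element of the form $u(y)$. Let $R_1$ be the subuniverse of $\mathbf B_1\times\mathbf A^k$ generated by $R^x\cup R^y$.

*Claim: every tuple of $R_1$ over $x$ belongs to $R^x$.*

Write the tuple as
$$(b,a_1,\dots,a_k)=f(r_1,\dots,r_n,r'_1,\dots,r'_m),$$
where $r_i=(r_{i0},\dots,r_{ik})\in R^x$ and $r'_j$ lies over $u_j(y)$. Then $f(x,\dots,x,u_1(y),\dots,u_m(y))=x$.

Fix a coordinate $\nu\in\{0,\dots,k\}$. Write the $\nu$-th entry of $r'_j$ as $w_j(\bar g)$ for a list $\bar g$ of generators, and put
$$t_\nu(\bar z,\bar v)=f(\bar z,w_1(\bar v),\dots,w_m(\bar v)).$$
Since $w_j(y,\dots,y)=u_j(y)$, we have
$$t_\nu(\bar z,y,\dots,y)=f(\bar z,u_1(y),\dots,u_m(y)).$$
Thus $t_\nu$ is idempotent and all places of $\bar v$ are weak. The right side does not depend on $\nu$, so all the $t_\nu$ have the same set $E\subseteq\{1,\dots,n\}$ of essential places.

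The $\nu$-th entry of our tuple is $t_\nu(r_{1\nu},\dots,r_{n\nu},\bar g)$. Let $g\in\sigma(b)$. By Lemma 4.2, $g\in\sigma(r_{i0})$ for some $i\in E$, and $\tau(a_\nu)\supseteq\tau(r_{i\nu})$ for every $\nu\ge1$. Hence $\kappa(a_\nu)\in\{\kappa(r_{i\nu}),\top\}$. Since $r_i\in R^x$, condition (T) gives $(g,\kappa(a_1),\dots,\kappa(a_k))\in R_0$. This proves the claim.

Next, consider the endomorphism of $\mathbf A$ that fixes $y$ and sends $A_0$ to $\top$. It sends the whole fibre over $w(x,y)$ to $w(\top,y)$. Applied in any one $A$-coordinate, it preserves $R^x$ and $R^y$, and hence $R_1$. So every fibre satisfies (T).

Finally, let $\mathbf B\le\mathbf B_1^{\mathbb N}$ consist of the sequences that lie in a single fibre. Define
$$R=\{((b_n),\bar a):(b_n,\bar a)\in R_1\text{ for all }n\},\qquad M_X=(\mathbf B,\mathbf A,R).$$
The fibres still satisfy (T). They satisfy (I), since countably many sequences can be merged into one. The fibres over elements $u(y)$ are full.

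For a sequence $(b_n)$ over $x$, use (I) to choose $\rho((b_n))\in B_0$ with
$$R_0[\rho((b_n))]=\bigcap_n\ \bigcap_{g\in\sigma(b_n)}R_0[g].$$
For the constant sequence at $g\in B_0$, choose $g$ itself. Then $\rho$ and $\kappa$ are surjective. By the claim, they exhibit the fibre over $x$ as an inflation of $(B_0,A_0,R_0)$. $\square$

### Proof of Theorem B

Suppose that $\mathcal V,\mathcal W$ are nonmodular and that $s,t$ witness $(*)$ in their join. Take $k$ at least as large as the arities of $s$ and $t$.

**Step 1: combining blocks.** Fix $M_X$ for every type $X$. Let $T$ be a nonempty countable set of types, and let $\mathbf I$ be the free $\mathcal V$-algebra on $T$. For $X\in T$, let $\varphi_X:\mathbf I\to\mathbf F_{\mathcal V}(x,y)$ send $X$ to $x$ and all other generators to $y$.

Form a $\mathcal V$-structure $M_{\mathcal V}(T)$ fibred over $\mathbf I$ as follows. Its elements, of either sort, are the pairs $(w,(e_X)_{X\in T})$ in which $e_X$ is an element of $M_X$ of that sort lying over $\varphi_X(w)$. The operations are coordinatewise. A tuple is related if its entries have the same $w$ and are related in every $M_X$.

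Each fibre is a countable product of blocks, hence a block. Let $\Phi_{\mathcal V}(T)$ be the countable set of types of these fibres. If the generator $X$ does not occur in $w$, then the $X$-th factor of the fibre over $w$ is full. Consequently
$$T\subseteq\Phi_{\mathcal V}(T)=\bigcup\{\Phi_{\mathcal V}(T'):\varnothing\ne T'\subseteq T,\ T'\text{ finite}\}.\tag{8}$$
Make the same construction for $\mathcal W$.

**Step 2: a common structure.** Consider the block with $B_0=\{0,1,*\}$ and $A_0=\{0,1,\top\}$, whose relation consists of $(0,\dots,0)$, $(1,\dots,1)$ and all tuples containing $\top$. Call its type $X_0$. Put
$$T_0=\{X_0\},\qquad T_{n+1}=\Phi_{\mathcal V}(T_n)\cup\Phi_{\mathcal W}(T_n),\qquad T=\bigcup_nT_n.$$
By (8), $\Phi_{\mathcal V}(T)=T=\Phi_{\mathcal W}(T)$.

Choose $\mathbf N\in\mathcal V$ of size $\mathfrak c$, and multiply both sorts of $M_{\mathcal V}(T)$ by $\mathbf N^2$. Extend the relation by leaving the first new coordinate unrestricted and requiring the second to be the same in all entries. The result is a disjoint union of $\mathfrak c$ copies of the $\mathfrak c$-fold inflated block of each type in $T$.

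The same procedure for $\mathcal W$ gives an isomorphic structure. Transporting its operations along the isomorphism, we obtain a $(\mathcal V\vee\mathcal W)$-structure $(\mathbf B,\mathbf A,R)$.

**Step 3: the contradiction.** In a block of type $X_0$, choose copies $b_0,b_1\in B$ and $a_0,a_1,\top\in A$ of the corresponding elements. No $e\in B$ has both $(a_0,\dots,a_0)$ and $(a_1,\dots,a_1)$ in $R[e]$.

Let $e$ be the common value of $s(\bar u)$ and $t(\bar v)$ at $x=b_0$, $y=b_1$. Form a matrix with rows $0,\dots,k$:

* row $0$ is $\bar u$, evaluated at $x=b_0$, $y=b_1$;
* for each weak place $i$ of $s$, row $i$ is a tuple witnessing its weakness, evaluated at $x=a_0$, $y=\top$;
* all other rows are constantly $a_0$.

Every column either contains $\top$ or equals $(b_0,a_0,\dots,a_0)$, and so belongs to $R$. Applying $s$ gives $(e,a_0,\dots,a_0)\in R$. The symmetric argument with $t$ gives $(e,a_1,\dots,a_1)\in R$, a contradiction. $\square$

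## 5. The Jónsson spectra of joins

*Proof of Theorem C.* Necessity follows from Theorem B. Conversely, let $\mathcal Z$ be distributive, with $f=J_{\mathcal Z}$ and $f(1)\ge3$.

We use the non-indexed product $\mathcal V\otimes\mathcal Z$ (see [T]). Its terms are pairs of terms, one from each variety. Its algebras are products of a $\mathcal V$-algebra and a $\mathcal Z$-algebra, and their congruences are product congruences. Put
$$\mathcal U=(\mathcal P\otimes\mathcal Z)\vee(\mathcal Q\otimes\mathcal Z).$$
This is a join of two nonmodular varieties.

To see that $\mathcal U$ is distributive, pair each basic operation of $\mathbf P$ and $\mathbf Q$ with the first projection of $\mathcal Z$. Every identity used in the proof that $x\sim z$, except (2) and (7), has the same leftmost variable on both sides. All these identities remain valid.

The two exceptions have the form $s(x,z)=s(z,x)$, and they were needed only modulo $\sim$. If $j_0,\dots,j_n$ are Jónsson terms of $\mathcal Z$, the pairs $(s(x,z),j_i(x,y,z))$ are links that connect the two sides. So the proof of Theorem A gives $x\sim z$ in $\mathcal U$.

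Every algebra of $\mathcal Z$ is term equivalent to an algebra of $\mathcal U$, obtained by taking the other factors trivial. Hence $J_{\mathcal U}\ge f$.

For the reverse inequality, decompose an algebra of $\mathcal U$ according to its $\mathcal P\otimes\mathcal Z$-reduct. Intersections, joins and relational products of its congruences are computed factorwise. By distributivity of $\mathcal U$ and 4-permutability of $\mathcal P$, the $\mathcal P$-factors of any three congruences satisfy
$$\alpha(\beta\circ_{m+1}\gamma)\subseteq\alpha\beta\vee\alpha\gamma=\alpha\beta\circ_4\alpha\gamma.$$
On the $\mathcal Z$-factor, a product of length $f(m)+1$ suffices. Since $f(m)\ge f(1)\ge3$, we get $J_{\mathcal U}(m)\le f(m)$. $\square$

## 6. Subspaces as masks

Let $M$ be a vector space of countably infinite dimension over $\mathbb F_2$. Let $\mathbf L$ have as elements all pairs $x=(X\mid\vec x)$, where $X$ is a subspace and $\vec x\in M$. Its operations are all maps
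$$(x_1,\dots,x_n)\longmapsto\bigl(F(X_1,\dots,X_n)\mid\phi(\vec x_1,\dots,\vec x_n)\bigr)$$
such that $\phi$ is linear and $\phi(X_1\times\dots\times X_n)\subseteq F(X_1,\dots,X_n)$ for all subspaces $X_i$.

Equality of subspaces and equality of vectors are congruences. So is the relation given by $X=Y$ and $\vec x-\vec y\in X$. As in Section 3, these generate a pentagon. Thus the variety $\mathcal L$ generated by $\mathbf L$ is nonmodular.

For $r\ge2$, fix an isomorphism $M\cong M^r$. It lets us regard chosen arguments and values of operations as lying in $M^r$. Let $\epsilon_1,\dots,\epsilon_r:M\to M^r$ be the coordinate injections and $\lambda_1,\dots,\lambda_r$ the coordinate projections. Put $\epsilon_0=0$ and $\lambda_0=\lambda_1+\dots+\lambda_r$. For $0\le i\le r$ put $K_i(Z)=Z^r\cap\ker\lambda_i$, so that
$$\lambda_i\bigl(X^r+K_i(Z)\bigr)=X.$$

We use the operations
$$v+w=(V+W\mid\vec v+\vec w),\qquad \pi_iv=(\lambda_iV\mid\lambda_i\vec v),\qquad g(v,w)=(G\mid\lambda_0\vec v),$$
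where $G=\lambda_1V+\dots+\lambda_rV$ if $V=W$, and $G=\lambda_0V$ otherwise. The two formulas for $G$ agree when $V=X^r$. So for any unary operation $u=u(x)$ with subspace part $X^r$,
$$g(v,v)=\pi_1v+\dots+\pi_rv,\qquad g(v,u)=\pi_0v,\qquad g(u,v)=\pi_0u.\tag{9}$$

### Proof of Theorem D(1)

Let $n$ be a near-unanimity term of arity $r+1$ of the other variety. For binary terms of the join, write $s\to s'$ if some ternary term $t$ has $t(x,x,z)=s$ and $t(x,z,z)=s'$. This relation is reflexive and compatible. By [HM], it suffices to find a path $z\to s\to x$.

Define binary operations of $\mathbf L$ by
$$\begin{aligned}
b_j&=\bigl((X+Z)^r\mid\epsilon_1\vec x+\epsilon_j(\vec z-\vec x)\bigr)&&(0\le j\le r),\\
a_i&=\bigl(X^r+K_i(Z)\mid\epsilon_1\vec x\bigr)&&(1\le i\le r),\\
a_0&=\bigl(Z^r+K_0(X)\mid\epsilon_1\vec z\bigr).
\end{aligned}$$

For $i\ge1$ and $j\ne i$ we have $b_j\to a_i$. A witness has vector part $\epsilon_1\vec x+\epsilon_j(\vec z-\vec y)$. Its subspace part is $X^r+K_i(Z)$ if $Y=Z$, and $(X+Y+Z)^r$ otherwise. This is an operation of $\mathbf L$ because $\lambda_i\epsilon_j=0$.

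For $j\ge1$ we have $a_0\to b_j$. A witness has vector part $\epsilon_1\vec z+(\epsilon_j-\epsilon_1)(\vec y-\vec x)$. Its subspace part is $Z^r+K_0(X)$ if $X=Y$, and $(X+Y+Z)^r$ otherwise. Here we use $\lambda_0(\epsilon_j-\epsilon_1)=0$.

Put $e=n(b_0,\dots,b_r)$. Near unanimity gives $a_0\to e$, and $e\to a_i$ for all $i\ge1$. For $u=e(x,x)=(X^r\mid\epsilon_1\vec x)$, the term $e(x,y)$ witnesses $u\to e$. By (9),
$$z=\pi_0a_0=g(a_0,u)\ \to\ g(e,e)=\sum_{i=1}^r\pi_ie\ \to\ \sum_{i=1}^r\pi_ia_i=x.\qquad\square$$

### Proof of Theorem D(2)

We use only that the adjoined operation $\cdot$ is idempotent and commutative. Let $\equiv$ be the equivalence on binary terms generated by the pairs
$$\bigl(t(x,x,x,z),\,t(x,x,z,z)\bigr),\qquad\text{where }t(x,y,y,x)=t(x,x,x,x).$$
As in Lemma 2.1(1), it is a congruence. It contains $\sim$, since we may add a dummy second variable to a link. With the congruences of Day's criterion, each such $t$ satisfies
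$$t(x,x,x,z)\mathrel{\alpha\beta}t(x,y,y,z)\mathrel{\mathrm{Cg}(y,y')}t(x,y,y',z)\mathrel{\alpha\beta}t(x,x,z,z).$$
So it suffices to show that $x\equiv z$.

Take $r=2$. For $c\in\mathbb F_2^2$, write $c\vec v=(c_1\vec v,c_2\vec v)$ and put $b_c=((X+Z)^2\mid c(\vec x+\vec z))$. Regard the $\lambda_i$ also as functionals on $\mathbb F_2^2$, and fix $i\in\{0,1,2\}$. If $\lambda_ic=\lambda_ic'$, then
$$t_{c,c'}=\bigl((X+Z)^2+K_i(Y+Y')\ \big|\ c(\vec x+\vec z)+(c+c')(\vec y+\vec y\,')\bigr)$$
is an operation of $\mathbf L$. Its values at $(x,x,x,z)$, $(x,x,z,z)$ and $(x,y,y,x)$ are $b_c$, $b_{c'}$ and $(X^2+K_i(Y)\mid0)$.

If also $\lambda_id=\lambda_id'$, then $\pi_i(t_{c,c'}\cdot t_{d,d'})$ has value $(X\mid0)$ at $(x,y,y,x)$. Therefore
$$\pi_i(b_c\cdot b_d)\equiv\pi_i(b_{c'}\cdot b_{d'}).$$
For $e=b_{00}\cdot b_{11}$ and $e'=b_{01}\cdot b_{10}=b_{10}\cdot b_{01}$, this gives
$$\pi_1e\equiv\pi_1e',\qquad\pi_2e\equiv\pi_2e',\qquad\pi_0e\equiv\pi_0b_{00},\qquad\pi_0e'\equiv\pi_0b_{01}.$$

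By (9), $g(e(x,z),e(x,y))$ is a link showing that $\pi_0e\sim\pi_1e+\pi_2e$. The same holds for $e'$. Hence $\pi_0b_{00}\equiv\pi_0b_{01}$. Adding $x$ to both sides gives
$$(X+Z\mid\vec x)\equiv(X+Z\mid\vec z).$$
The link $(X+(Y\cap Z)\mid\vec x)$ connects the left side to $x$. By symmetry, the right side is connected to $z$. $\square$

### Proof of Corollary E

Let $\mathcal N$ be generated by $\{0,1\}$ with the 4-ary near-unanimity operation whose value is $1$ exactly when at least three arguments are $1$. Its term operations are monotone and preserve $\{0,1\}^3\setminus\{(1,1,1)\}$. The majority operation does not preserve this relation.

Suppose that $m_1,m_2$ were Day terms for 3-modularity of $\mathcal N$. Put
$$m(x,y,z)=m_1(x,y,y,z)=m_2(x,y,y,z).$$
Then $m(x,y,x)=x$. By monotonicity, $m(x,x,z)$ lies between $m_1(x,x,x,x)=x$ and $m_1(x,x,z,z)=x$. Similarly $m(x,z,z)=z$, using $m_2$. So $m$ would be the majority operation, a contradiction.

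Thus neither $\mathcal L$ nor $\mathcal N$ is 3-modular, while $\mathcal L\vee\mathcal N$ is 3-permutable. Since 3-permutability implies 3-modularity, neither property is prime.

For $k\ge4$, Theorem A shows that $k$-modularity is not prime. Finally, 2-modularity is permutability [D], which is prime [GMZ1]. $\square$

With [GMZ1, GMZ2], this decides the primeness of $n$-permutability for every $n\ge2$ except $n=4$. Our examples do not decide that case.
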